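\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[An explicit Chebotarev density theorem]{An explicit Chebotarev density theorem for every zero-free half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a Galois extension of number fields, let $C$ be a conjugacy class of its Galois group, and suppose that $\zeta_L(s)\ne0$ for $\Re s>\Theta$. We prove that, for every $x\ge2$, the relative error in Chebotarev's density theorem is at most $3\eta\log^2(20+1/\eta)$, where $\eta=\kappa x^{\Theta-1}\log d_L$ and $\kappa\le1$. The asymptotic formula thus holds as soon as $\eta\to0$, with no logarithmic loss. Artin holomorphy gives $\kappa\le2|C|^{-1/2}$, and for the group $S_n$ we prove this up to a factor $5^n$ with no hypothesis. Even at $\Theta=1/2$, our estimate sharpens the explicit bound of Greni\'e and Molteni. With the classical zero-free regions alone, the method widens the range in the theorem of Das, Kadiri and Ng.
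\end{abstract}

\maketitle

\section{Introduction}

Chebotarev's theorem is the standard source of primes with prescribed splitting behaviour, and most of its applications depend on how the error term varies with the extension. We first fix some notation.

Let $L/K$ be a Galois extension of number fields with group $G$, where $L\neq\Q$. Write $n_L=[L:\Q]$, let $d_L$ be the absolute discriminant, and put $\Delta_L=d_L^{1/n_L}$. Fix a conjugacy class $C$ of $G$ and an element $g\in C$. Let $\pi_C(x)$ count the unramified primes $\p$ of $K$ with $\Norm\p\le x$ and Artin symbol $\sigma_\p=C$, and set
\[
\psi_C(x)=\sum_{\substack{\p\text{ unramified}\\ \Norm\p^j\le x,\ \sigma_\p^j=C}}\log\Norm\p,
\qquad
E_C(x)=\Big|\frac{|G|}{|C|}\frac{\psi_C(x)}{x}-1\Big|.
\]
Das, Kadiri and Ng \cite{DKN} gave an explicit form of the estimate of Lagarias and Odlyzko \cite{LO}. Numerically, their main theorem yields
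\begin{equation}\label{dkn}
E_C(x)\le\frac{x^{\beta_0-1}}{\beta_0}+0.2714\,\lambda_L\sqrt{n_L\log x}\;e^{-0.285\sqrt{(\log x)/n_L}}
\quad\text{for }\log x\ge2915\frac{(\log d_L)^2}{n_L}.
\end{equation}
Here $\lambda_L=\max((\log d_L)^2,\sqrt{n_L}\,\Delta_L\log\Delta_L)$, and the first term is omitted unless $\zeta_L$ has an exceptional zero $\beta_0$.

Our main result involves two parameters. The first is any $\Theta\in[\frac12,1]$ such that
\begin{equation}\label{theta}
\zeta_L(s)\ne0\quad\text{for }\Re s>\Theta.
\end{equation}
The second measures the cost of detecting $C$ by holomorphic $L$-functions. Call a character $\phi$ of $G$, not necessarily irreducible, \emph{admissible} if the Artin $L$-function $L(s,\phi)$ has no pole in $0<\Re s<1$. Monomial characters, that is, those induced from linear characters of subgroups, are admissible by class field theory. Put $n(\phi)=n_K\phi(1)$ and $A(\phi)=d_K^{\phi(1)}\Norm\mathfrak f(\phi)$, where $\mathfrak f(\phi)$ is the Artin conductor. To a finite decomposition
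\begin{equation}\label{decomp}
t_C:=\frac{|G|}{|C|}\mathbf 1_C=\sum_{\phi\text{ admissible}}c_\phi\,\phi\qquad(c_\phi\in\mathbb C)
\end{equation}
we attach the quantities
\[
\cD=\sum_\phi|c_\phi|\log A(\phi),\qquad \cN=\sum_\phi|c_\phi|\,n(\phi),\qquad
k=\max\Big(\frac{\cD}{\log d_L},\frac{\cN}{n_L}\Big).
\]
We define $\kappa$ to be the infimum of $k$ over all such decompositions. Always $\kappa\le1$.

\begin{theorem}\label{main}
Let $\Theta$ satisfy \eqref{theta}. For all $x\ge2$ and all $T\ge20$,
\[
E_C(x)\le\frac1{T-1}+\kappa\,B(T)\,\frac{x^\Theta+\sqrt x+6\log x}{x},
\]
where
\begin{equation}\label{defB}
B(T)=\frac1{2\pi}\Big((\log T+5)\log d_L+\big(\tfrac12\log^2T+9\big)n_L\Big).
\end{equation}
\end{theorem}

Choosing $T$ gives a bound in terms of a single quantity.

\begin{corollary}\label{cor-eta}
Put $\eta=\kappa\,x^{\Theta-1}\log d_L$. For all $x\ge2$,
\[
E_C(x)\le3\,\eta\log^2(20+1/\eta),
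\]
and $3$ may be replaced by $3/4$ if $\Theta\ge7/8$. Moreover, with an absolute implied constant,
\[
\pi_C(x)=\frac{|C|}{|G|}\Big(\Li(x)+O\Big(\eta\log^2(20+1/\eta)\frac x{\log x}\Big)\Big).
\]
In particular $\pi_C(x)\sim\frac{|C|}{|G|}\Li(x)$ as $\eta\to0$, uniformly in $L/K$, $C$ and $\Theta$.
\end{corollary}

\begin{corollary}\label{cor-half}
Suppose that \eqref{theta} holds with $\Theta=1/2$. Then
\begin{equation}\label{gm}
E_C(x)\le\frac{\kappa}{\sqrt x}\Big(\Big(\frac{\log x}{2\pi}+c\Big)\log d_L+\Big(\frac{\log^2x}{8\pi}+c\Big)n_L\Big)
\end{equation}
with $c=1.2$ for $x\ge10^8$, and with $c=0$ for $\log x\ge105$.
\end{corollary}

\begin{remark}
Several recent preprints supply values of $\Theta$. OpenAI \cite{OAI} gives the half-plane $\Re s>7/8$ for Dirichlet $L$-functions and for finite-order Hecke $L$-functions of $\Q(\sqrt{-3})$. Liu \cite[Theorem 17.1]{Liu} gives one zero-free half-plane for the Dedekind zeta functions of all number fields. Proofs of the extended Riemann hypothesis and of Artin holomorphy are announced in \cite{ERH,AH}. We have not checked these works, and no proof below uses them. With any of them, Corollary \ref{cor-eta} replaces \eqref{dkn} by an explicit power saving for the fields concerned. For example, take $L=\Q(\sqrt{-3})$ and $\log x=1760$, where the range of \eqref{dkn} begins. The bound \eqref{dkn} is about $5\cdot10^{-3}$, while ours with $\Theta=7/8$ is below $10^{-90}$.
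\end{remark}

To describe the saving $\kappa$, put
\[
\mu(G,C)=\frac1{|G|}\sum_{\chi\in\Irr(G)}\chi(1)|\chi(g)|.
\]
By Cauchy--Schwarz and the orthogonality relations, $\mu(G,C)\le|C|^{-1/2}$.

\begin{theorem}\label{thm-kappa}
We have $|C|^{-1}\le\kappa\le1$, and the following hold.
\begin{enumerate}
\item[(a)] Let $H$ be a subgroup containing $g$, and let $C_H$ be the class of $g$ in $H$. If no Artin $L$-function of $L/L^H$ has a pole in $0<\Re s<1$, for instance if $H$ is supersolvable, then
\[
\kappa\le2\mu(H,C_H)\le2|C_H|^{-1/2}.
\]
\item[(b)] If $G\cong S_n$, then, with no hypothesis on Artin $L$-functions,
\[
\kappa\le2\cdot5^n\mu(G,C)\le2\cdot5^n|C|^{-1/2}.
\]
\end{enumerate}
\end{theorem}

For the $n$-cycles one has $\mu(S_n,C)=2^{n-1}/n!$. The factor $\log d_L=n!\,n_K\log\Delta_L$ in the error term is then replaced by $10^nn_K\log\Delta_L$.

Our last theorem uses only the zero-free regions on which \eqref{dkn} rests. They are recalled in \eqref{zfr}.

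\begin{theorem}\label{classical}
If $\log x\ge413\log d_L$, then
\[
E_C(x)\le\frac{x^{\beta_0-1}}{\beta_0}+\frac{\log x}{4}\exp\Big(-\frac{\log x}{20\log(4^{n_L}d_L)+3.5\sqrt{n_L\log x}}\Big).
\]
\end{theorem}

The last term is small once $\log x$ exceeds a large multiple of $(\log d_L)(\log\log d_L)+n_L(\log n_L)^2$. An explicit result in this range is proposed as a problem in \cite[Remark 1]{DKN}. For a fixed field and very large $x$, the main theorem of \cite{DKN} remains somewhat sharper than Theorem \ref{classical}.

\subsection{Earlier effective results}
The strongest inexplicit results based on classical zero-free regions are those of Thorner and Zaman \cite{TZ} and Thorner and Zhang \cite{TZh}. Theorem \ref{classical} has the exponential factor of \cite{TZ} with numerical constants, at the price of a factor $\log x$.

For $\Theta=1/2$, the work of Lagarias and Odlyzko \cite{LO} and Serre \cite{Se} gives a relative error
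\begin{equation}\label{lo}
O\big(x^{\Theta-1}(\log x)\log(d_Lx^{n_L})\big).
\end{equation}
Frei, Sofos and Widmer \cite{FSW} obtain an estimate of this shape for each fixed $\Theta<1$. For \eqref{lo} to be small, $x^{1-\Theta}$ must exceed $\log d_L$ by a factor between $\log\log d_L$ and $(\log\log d_L)^2$, depending on $\Delta_L$. Corollary \ref{cor-eta} removes this factor.

Greni\'e and Molteni \cite{GM} made the case $\Theta=1/2$ explicit: their bound is \eqref{gm} with $1$ in place of $\kappa$ and $c=2$, for all $x\ge1$. For the prime ideal theorem under the same hypothesis, they had already replaced $x$ by a multiple of $x/(\log d_L)^2$ inside the logarithms \cite{GM2}.

Assuming also Artin holomorphy, Murty, Murty and Saradha \cite{MMS} gained the factor $|C|^{-1/2}$ in \eqref{lo}. Bella\"iche \cite{Be} refined it to $\mu(G,C)$; see also Fiorilli and Jouve \cite{FJ}. Theorem \ref{thm-kappa}(a) is their argument. Combined with Corollary \ref{cor-eta}, it makes these bounds explicit for a single class, and under their hypotheses it gives the asymptotic formula whenever
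\[
x\,|C|/(\log d_L)^2\to\infty .
\]
The exponent $2$ cannot be lowered in general, by examples of Fiori \cite{Fi}.

The closest antecedent of Theorem \ref{thm-kappa}(b) is due to Cho, Lemke Oliver and Zaman \cite{CLZ}, who use characters of $S_n$ with provably holomorphic $L$-functions to bound the least prime with a given cycle type. A minimization over Brauer decompositions similar to the one defining $\kappa$ appears in \cite[\S27]{AH}.

\subsection{Remarks on the method}
\begin{remark}
As in \cite{DKN}, we start from a smoothed explicit formula, but we never count zeros. We majorize the weight of a zero $\rho$ by a positive superposition of the kernels $\Re(\sigma-\rho)^{-1}$, whose sum over $\rho$ is given by the Hadamard product. The use of these kernels goes back to Stark, Odlyzko and Bach, and Greni\'e and Molteni employ linear combinations of them on the critical line. Lemma \ref{kernel} holds wherever the zeros lie, so one computation serves for every $\Theta$ and for Theorem \ref{classical}.
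\end{remark}

\begin{remark}
We prove no new zero-free region, and for a fixed field our bound still has order $x^{\Theta-1}\log^2x$. One would like simply $E_C(x)\ll\eta$. This is false for $\Theta=1/2$: taking $K=\Q$ and summing over $C$ would contradict Littlewood's oscillation theorem. For $\Theta>1/2$ we have not been able to deduce it from \eqref{theta}. One would also like $\kappa\ll|C|^{-1/2}$ for all groups without Artin holomorphy. Remark \ref{obstruction} shows that monomial characters cannot give this.
\end{remark}

\section{Notation and parameters}

\subsection{Field invariants}
We use Minkowski's bound in the form recorded in \cite[\S2.2]{DKN}:
\begin{equation}\label{mink}
n_L\le\frac{2}{\log3}\log d_L\le1.821\log d_L.
\end{equation}
For any subgroup $H$ containing $g$,
\begin{equation}\label{induce}
t_C=\sum_{\chi\in\Irr(H)}\overline{\chi(g)}\,\Ind_H^G\chi,
\end{equation}
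since both sides have inner product $\overline{\phi(g)}$ with every character $\phi$ of $G$. The case $H=\langle g\rangle$ is \emph{Deuring's decomposition}. Its characters are monomial and add up to the regular character, so $\cD=\log d_L$ and $\cN=n_L$. On the other hand, evaluating any decomposition \eqref{decomp} at $g$ shows that $\cN\ge n_L/|C|\ge2$. Hence
\begin{equation}\label{kappa-basic}
|C|^{-1}\le\kappa\le1,\qquad\kappa n_L\ge2.
\end{equation}

\subsection{$L$-functions}
Let $\phi$ be admissible, and write $n=n(\phi)$, $A=A(\phi)$ and $m=\langle\phi,1\rangle$. Induction to $\Q$ gives $L(s,\phi)=\zeta(s)^mL_1(s)$, where $L_1$ is an Artin $L$-function over $\Q$ of degree $n-m$. There are integers $n_+\ge m$ and $n_-\ge0$ with $n_++n_-=n$ such that
\[
\xi(s,\phi)=(s(s-1))^m(A/\pi^n)^{s/2}\,\Gamma\Big(\frac s2\Big)^{n_+}\Gamma\Big(\frac{s+1}2\Big)^{n_-}L(s,\phi)
\]
is entire of order one. Its zeros $\rho=\beta+i\gamma$ form a multiset $Z(\phi)$ in $0<\beta<1$, which is stable under $\rho\mapsto1-\bar\rho$, and
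\begin{equation}\label{hadamard}
\Re\frac{\xi'}{\xi}(s,\phi)=\sum_{\rho\in Z(\phi)}\Re\frac1{s-\rho};
\end{equation}
see \cite[Chapter 5]{IK}. We put
\[
r=r(\rho)=\max(|\rho|,|1-\rho|).
\]
Thus $r(1-\bar\rho)=r(\rho)$ and $\frac14+\gamma^2\le r^2\le1+\gamma^2$.

\begin{lemma}\label{transfer}
Every $\rho\in Z(\phi)$ has $\beta\le\Theta$.
\end{lemma}

\begin{proof}
For each cyclic subgroup $H$ we have $\zeta_L(s)=\prod_{\chi\in\Irr(H)}L(s,\Ind_H^G\chi)$. The factors are holomorphic in $\Theta<\Re s<1$, so none of them vanishes there. By Artin's induction theorem, a positive power of $L(s,\phi)$ is a product of integral powers of such factors.
\end{proof}

\subsection{The smooth weight}
Let $T\ge20$ and $h=2/T$. For $y\ge1$, let $w_y(u)$ be $h^{-1}$ times the length of $[u-h,u]\cap[0,\log y]$. This function is supported on $[0,\log y+h]$, where $0\le w_y(u)\le\min(1,u/h)$, and it equals $1$ on $[h,\log y]$. Its transform is the entire function
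\[
\Phi_y(s)=\int_0^\infty w_y(u)e^{su}\,du=\frac{y^s-1}{s}\cdot\frac{e^{hs}-1}{hs}.
\]
Comparing power series gives $(e^h-1)/h\le T/(T-1)\le1.053$. Define
\[
W_T(\rho)=\frac1r\Big(1+\frac{r^2}{3T^2}\Big)^{-1/2},\qquad\beta^*=\max(\beta,\tfrac12).
\]

\begin{lemma}\label{weight}
For $1\le y\le x$ and $0<\beta<1$,
\[
|\Phi_y(\rho)|\le\frac T{T-1}\,(x^{\beta^*}+1)\,W_T(\rho).
\]
\end{lemma}

\begin{proof}
We first claim that $|(y^\rho-1)/\rho|\le(y^{\beta^*}+1)/r$. This is clear if $\beta\ge\frac12$. The entire function $(1-s)(y^s-1)/s$ is bounded on $\Re s\le\frac12$, and has modulus at most $\sqrt y+1$ on the boundary line. The Phragm\'en--Lindel\"of principle gives the claim for $\beta<\frac12$.

Now write $z=\rho/T=a+ib$, so that $0<a<1/T$. The second factor of $\Phi_y(\rho)$ has modulus $e^a|\sinh z|/|z|$, and $|\sinh z|^2=\sinh^2a+\sin^2b$. We have $(1+b^2/3)\sin^2b\le b^2$. Indeed, this is trivial for $b^2\ge3/2$, and for $0<|b|<\pi$ the Laurent series $1/\sin^2b=b^{-2}+\frac13+\cdots$ has nonnegative coefficients. Therefore
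\[
(1+b^2/3)|\sinh z|^2\le\sinh^2a+b^2\big(1+\tfrac13\sinh^2a\big)\le|z|^2(1+a^2/2).
\]
Also $1+r^2/(3T^2)\le(1+b^2/3)(1+1/(3T^2))$. It follows that
\[
\Big|\frac{e^{h\rho}-1}{h\rho}\Big|\Big(1+\frac{r^2}{3T^2}\Big)^{1/2}\le\exp\Big(\frac1T+\frac1{4T^2}+\frac1{6T^2}\Big)\le\frac T{T-1}.\qedhere
\]
\end{proof}

\section{An explicit inequality for $E_C(x)$}

Fix a decomposition \eqref{decomp}, and put
\[
J(y)=\sum_\phi|c_\phi|\sum_{\rho\in Z(\phi)}|\Phi_y(\rho)|.
\]

\begin{proposition}\label{ineq}
For $x\ge2$ and $T\ge20$,
\[
xE_C(x)\le\frac x{T-1}+\sup_{1\le y\le x}J(y)+2.3\,k\,B(T)\log x.
\]
\end{proposition}

\begin{proof}
For any prime $\p$ of $K$, choose a prime of $L$ above it, with inertia group $I$ and a Frobenius element $F$. Let $t_C(\p^j)\in[0,|G|/|C|]$ be the mean of $t_C$ on the coset $F^jI$. Set
\[
\Psi(x)=\sum_{\Norm\p^j\le x}t_C(\p^j)\log\Norm\p,\qquad
\widetilde\Psi(y)=\sum_{\p,\,j\ge1}t_C(\p^j)(\log\Norm\p)\,w_y(\log\Norm\p^j).
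\]

\emph{Ramified primes.} Each ramified prime divides the relative discriminant to an exponent at least $|G|/2$. There are thus at most $2\log d_L/(|G|\log2)$ of them, and each contributes at most $(|G|/|C|)\log x$ to $\Psi(x)$. As $k\ge1/|C|$,
\begin{equation}\label{ram}
0\le\Psi(x)-\frac{|G|}{|C|}\psi_C(x)\le2.89\,k(\log d_L)\log x.
\end{equation}

\emph{Smoothing.} Since $h<\log2$, we have $\widetilde\Psi(xe^{-h})\le\Psi(x)\le\widetilde\Psi(x)$. The corresponding main terms satisfy
\begin{equation}\label{mainterm}
\Phi_x(1)\le x+\frac x{T-1},\qquad
\Phi_{xe^{-h}}(1)=x\,\frac{1-e^{-h}}h-\frac{e^h-1}h\ge x-\frac xT-1.06.
\end{equation}

\emph{The explicit formula.} By Mellin inversion,
\[
\widetilde\Psi(y)=\sum_\phi\frac{c_\phi}{2\pi i}\int_{2-i\infty}^{2+i\infty}-\frac{L'}{L}(s,\phi)\,\Phi_y(s)\,ds.
\]
With all parameters fixed, $\Phi_y(s)\ll|s|^{-2}$ for $\Re s\le2$, while $\frac{L'}{L}(s,\phi)\ll\log^2|s|$ on the usual expanding rectangles that avoid the zeros. So each integral, divided by $2\pi i$, equals its sum of residues
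\[
m\Phi_y(1)-\sum_{\rho\in Z(\phi)}\Phi_y(\rho)-\Big((n_+-m)\Phi_y(0)+n_+\sum_{j\ge1}\Phi_y(-2j)+n_-\sum_{j\ge0}\Phi_y(-2j-1)\Big).
\]
On the real axis $\Phi_y$ is nonnegative and nondecreasing. The bracket therefore lies between $0$ and $n\sum_{j\ge0}\Phi_y(-2j)$, and
\[
\sum_{j\ge0}\Phi_y(-2j)=\log y+\int_0^\infty\frac{w_y(u)\,du}{e^{2u}-1}\le\log y+\frac12-\frac12\log(1-e^{-2h})\le\log y+\frac12\log T+0.16,
\]
because $1-e^{-2h}\ge h$. Since $\sum_\phi c_\phi\langle\phi,1\rangle=\langle t_C,1\rangle=1$, we obtain
\[
|\widetilde\Psi(y)-\Phi_y(1)|\le J(y)+kn_L\big(\log y+\tfrac12\log T+0.16\big).
\]

Combine this with \eqref{ram}, \eqref{mainterm} and $kn_L\ge2$. Apart from $x/(T-1)$ and $\sup J(y)$, the resulting bound for $xE_C(x)$ consists of
\[
2.89\,k(\log d_L)\log x+kn_L\big(\log x+\tfrac12\log T+0.69\big).
\]
Write $B(T)=b_1\log d_L+b_2n_L$ as in \eqref{defB}. Then $b_1\ge1.27$, $b_2\ge2.14$, and $\frac12\log T+0.69\le1.1b_2\le1.6b_2\log x$. Hence the last display is at most $2.3\,kB(T)\log x$.
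\end{proof}

\section{Estimating the sums over the zeros}

In this section $\phi$ is admissible, $n=n(\phi)$, $A=A(\phi)$, and
\[
S(v)=\sum_{\rho\in Z(\phi)}\frac1{r(\rho)^2+v^2}.
\]
Nothing is assumed about the position of the zeros.

\begin{lemma}\label{kernel}
If $\sigma>1$ and $v^2=\sigma(\sigma-1)$, then
\[
S(v)\le\frac1{2\sigma-1}\Big(\log A+n\log\frac{\sigma+2}{2\pi}+\frac{2n}{\sigma-1}\Big).
\]
\end{lemma}

\begin{proof}
Put $a=\sigma-\frac12$, $b=|\beta-\frac12|<\frac12$ and $Q=a^2-b^2+\gamma^2>\gamma^2$. Then
\[
\frac12\Re\Big(\frac1{\sigma-\rho}+\frac1{\sigma-1+\bar\rho}\Big)=\frac{aQ}{Q^2+4b^2\gamma^2}\ge\frac a{Q+4b^2}.
\]
As $2b^2\le b$, we have
\[
Q+4b^2=v^2+\tfrac14+3b^2+\gamma^2\le v^2+(\tfrac12+b)^2+\gamma^2=v^2+r^2.
\]
By \eqref{hadamard} and the symmetry of $Z(\phi)$, it follows that $aS(v)\le\Re\frac{\xi'}{\xi}(\sigma,\phi)$. The right side equals
\[
\frac12\log\frac A{\pi^n}+\Big(\frac m\sigma+\frac{n_+}2\frac{\Gamma'}{\Gamma}\Big(\frac\sigma2\Big)+\frac{n_-}2\frac{\Gamma'}{\Gamma}\Big(\frac{\sigma+1}2\Big)\Big)+\Big(\frac m{\sigma-1}+\Re\frac{L'}{L}(\sigma,\phi)\Big).
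\]
The first bracket is at most $\frac n2\log\frac{\sigma+2}2$. This follows from $m\le n_+$, the identity $\frac2\sigma+\frac{\Gamma'}{\Gamma}(\frac\sigma2)=\frac{\Gamma'}{\Gamma}(\frac\sigma2+1)$, and the inequality $\frac{\Gamma'}{\Gamma}(u)\le\log u$. For the second bracket, use $L(s,\phi)=\zeta(s)^mL_1(s)$ and the standard bound $0<-\frac{\zeta'}{\zeta}(\sigma)<\frac1{\sigma-1}$. The Euler product gives $|\frac{L_1'}{L_1}(\sigma)|\le\frac{n-m}{\sigma-1}$, so this bracket is at most $\frac n{\sigma-1}$.
\end{proof}

\begin{proposition}\label{zerosum}
For $T\ge20$,
\[
\frac T{T-1}\sum_{\rho\in Z(\phi)}W_T(\rho)\le\frac1\pi\Big((\log T+5)\log A+\big(\tfrac12\log^2T+9\big)n\Big).
\]
\end{proposition}

\begin{proof}
Put $U=\sqrt3\,T$ and $\tau=\log T$. The identity
\[
W_T(\rho)=\frac U{r\sqrt{r^2+U^2}}=\frac2\pi\int_0^{\pi/2}\frac{U\,d\vartheta}{r^2+U^2\sin^2\vartheta}
\]
gives
\begin{equation}\label{superpose}
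\pi\sum_{\rho\in Z(\phi)}W_T(\rho)=\int_0^U2S(v)\,\frac{U\,dv}{\sqrt{U^2-v^2}}.
\end{equation}

Suppose first that $v\le\sqrt2$. Since $r\ge\frac12$, Lemma \ref{kernel} with $\sigma=2$ yields
\[
S(v)\le\frac9{1+4v^2}\,S(\sqrt2)\le\frac{3(\log A+1.55n)}{1+4v^2}.
\]
Here $U/\sqrt{U^2-v^2}\le1.001$, and $3\arctan(2\sqrt2)<3.693$. So this range contributes at most $3.7(\log A+1.55n)$ to \eqref{superpose}.

Suppose next that $v\ge\sqrt2$, so that $\sigma\ge2$. Then $2\sigma-1\ge2v$, $\sigma+2\le v+2.6$ and $2/(\sigma-1)\le2\sqrt2/v$. Lemma \ref{kernel} gives
\[
2S(v)\le\frac1v\Big(\log A+n\log\frac v{2\pi}+\frac{5.5n}v\Big).
\]
The substitution $v=U/\cosh u$ turns the measure $U\,dv/(v\sqrt{U^2-v^2})$ into $du$ on $[0,u_0]$, where $\cosh u_0=U/\sqrt2$. We have $u_0\le\log(\sqrt2\,U)\le\tau+0.9$. Moreover $\int_0^{u_0}du/v\le1/\sqrt2$, and
\[
\int_0^{u_0}\log\frac v{2\pi}\,du\le\int_0^{u_0}\Big(\log\frac U\pi-u\Big)du\le\frac12\log^2\frac U\pi\le\frac12(\tau-0.59)^2.
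\]

Adding the two ranges, \eqref{superpose} is at most
\[
(\tau+4.6)\log A+\big(\tfrac12(\tau-0.59)^2+9.63\big)n.
\]
After division by $T-1$, the two coefficients are decreasing for $T\ge20$, and at $T=20$ they are less than $0.4$ and $0.66$. Finally $\frac12(\tau-0.59)^2+10.29\le\frac12\tau^2+9$ for $\tau\ge\log20$.
\end{proof}

\section{Bounding $\kappa$}

We prove Theorem \ref{thm-kappa}, whose first assertion is \eqref{kappa-basic}.

\subsection{Conductors}
Let $\phi$ be the character of a representation $V$. The exponent of $\p$ in $\mathfrak f(\phi)$ is $\sum_{i\ge0}[G_0:G_i]^{-1}\operatorname{codim}V^{G_i}$, where the $G_i$ are the ramification groups. If $G_i\ne1$, the codimension is at most $\phi(1)$, whereas for the regular representation it is at least $|G|/2$. The conductor--discriminant formula now gives the known bound $\log A(\phi)\le2\phi(1)(\log d_L)/|G|$ (compare \cite[\S4]{FJ}). Thus every decomposition \eqref{decomp} satisfies
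\begin{equation}\label{kN}
\kappa\le k\le2\cN/n_L.
\end{equation}
Under the hypothesis of (a), the characters in \eqref{induce} are admissible and $\cN/n_L=\mu(H,C_H)$. The hypothesis holds for supersolvable $H$ because its irreducible characters are monomial. This proves (a).

\subsection{Symmetric groups}
For a class function $f$ on $S_n$, let $\|f\|$ be the infimum of $\sum_j|c_j|/|H_j|$ over all expressions $f=\sum_jc_j\Ind_{H_j}^{S_n}\chi_j$ with $\chi_j$ linear. By \eqref{kN},
\[
\kappa\le2\|t_C\|\le2\sum_{\chi\in\Irr(S_n)}|\chi(g)|\,\|\chi\|.
\]
So (b) follows from the next result.

\begin{proposition}
Every $\chi\in\Irr(S_n)$ satisfies $\|\chi\|\le5^n\chi(1)/n!$.
\end{proposition}

\begin{proof}
Identify class functions with symmetric functions by the characteristic map \cite[I.7]{Mac}. Multiplication is then induction from $S_i\times S_j$ to $S_{i+j}$, so $\|\cdot\|$ is submultiplicative. The trivial and sign characters $h_j$ and $e_j$ of $S_j$ have norm at most $1/j!$.

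Let $\chi$ correspond to the partition $(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$ in Frobenius notation, so that $d^2\le n$. By \cite[I.3, Example 9]{Mac}, we have Giambelli's formula and the expansion of a hook:
\[
\chi=\det\big(s_{(a_i|b_j)}\big)_{1\le i,j\le d},\qquad s_{(a|b)}=\sum_{j=0}^b(-1)^jh_{a+1+j}\,e_{b-j}.
\]
If $a\ge b$, each of the $b+1$ terms in the sum has norm at most $1/((a+1)!\,b!)$, whence $\|s_{(a|b)}\|\le1/(a!\,b!)$. Twisting by the sign character preserves the norm and exchanges $a$ and $b$, so this bound holds for all $a,b$. Expanding the determinant gives
\begin{equation}\label{giambelli}
\|\chi\|\le d!\prod_{i=1}^d\frac1{a_i!\,b_i!}.
\end{equation}

Put $l_i=a_i+b_i$, so that $\sum l_i=n-d$. The $i$th diagonal cell of the Young diagram has hook length $l_i+1$. The $a_i$ cells to its right have distinct hook lengths not exceeding $l_i$, and so do the $b_i$ cells below it. The hook length formula and the inequality $(l+1)\binom la^2\le4^l$ give
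\[
\frac{n!}{\chi(1)}\le\prod_{i=1}^d(l_i+1)\frac{l_i!}{b_i!}\cdot\frac{l_i!}{a_i!}\le4^{n-d}\prod_{i=1}^da_i!\,b_i!.
\]
With \eqref{giambelli}, this yields $\|\chi\|\le d!\,4^{n-d}\chi(1)/n!$. Since $d/4\le(5/4)^d$, we have $d!\,4^{-d}\le(5/4)^{d^2}\le(5/4)^n$.
\end{proof}

\begin{remark}\label{obstruction}
Let $G=\mathrm{SL}_2(\mathbb F_q)$ with $q\ge8$ a power of $2$, and let $g,g'$ be non-conjugate elements of order $q+1$. Then $|C|=q(q-1)$. By Dickson's classification, a proper subgroup $H$ with an element of order $q+1$ is cyclic of order $q+1$ or dihedral of order $2(q+1)$. Such an $H$ meets the class of $g$, and that of $g'$, in two elements. As $G$ is perfect, every monomial character $\phi=\Ind_H^G\chi$ therefore satisfies $|\phi(g)-\phi(g')|\le4(q+1)/|H|$. But $t_C(g)-t_C(g')=q+1$. Hence every decomposition of $t_C$ into monomial characters has $\cN\ge n_L/4$.
\end{remark}

\section{Explicit estimates for $\psi_C(x)$}

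\subsection{Proof of Theorem \ref{main}}
The weight $W_T$ takes the same value at $\rho$ and at $1-\bar\rho$. By Lemma \ref{transfer}, the mean of $x^{\beta^*}+1$ over these two zeros is at most $\frac12(x^\Theta+\sqrt x+2)$. Lemma \ref{weight} and Proposition \ref{zerosum} therefore give
\[
J(y)\le k\,B(T)\,(x^\Theta+\sqrt x+2)\qquad(1\le y\le x).
\]
Insert this in Proposition \ref{ineq}, note that $2+2.3\log x\le6\log x$, and take the infimum over all decompositions. \qed

\subsection{Proof of Corollary \ref{cor-eta}}
Take $T=20+1/\eta$ and $\tau=\log T$, so that $\tau^2\ge8.97$. Then $1/(T-1)\le\eta\le0.112\,\eta\tau^2$, and \eqref{mink} gives $B(T)\le0.58\,\tau^2\log d_L$. By Theorem \ref{main},
\begin{equation}\label{large}
E_C(x)\le\big(0.112+0.58\,(1+x^{1/2-\Theta}+6x^{-\Theta}\log x)\big)\eta\tau^2.
\end{equation}
On the other hand, $\psi_C(x)\le n_K\psi(x)\le1.04\,n_Kx$ by \cite[Theorem 12]{RS}. With \eqref{mink} and \eqref{kappa-basic}, this gives
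\begin{equation}\label{small}
E_C(x)\le1.04\,n_L/|C|\le1.9\,\kappa\log d_L\le0.212\,x^{1-\Theta}\eta\tau^2.
\end{equation}
Using \eqref{large} for $x\ge100$ and \eqref{small} otherwise, we obtain the constant $3$. If $\Theta\ge7/8$, dividing at $x=3^8$ instead gives $3/4$.

Let $\theta_C(t)$ be the part of $\psi_C(t)$ with $j=1$. Then
\[
\frac{|G|}{|C|}\big(\psi_C(t)-\theta_C(t)\big)\ll\frac{n_L}{|C|}\sqrt t\ll\kappa\sqrt t\log d_L.
\]
Since $\eta$ is a nonincreasing function of $x$, the bound just proved shows that
\[
\frac{|G|}{|C|}\theta_C(t)=t+O(\kappa\tau^2t^\Theta\log d_L)\qquad(2\le t\le x).
\]
The estimate for $\pi_C(x)$ follows by partial summation, because $\kappa\log d_L\ge1$ and $\int_2^xt^{\Theta-1}(\log t)^{-2}dt\ll x^\Theta/\log x$ uniformly for $\Theta\ge\frac12$. \qed

\subsection{Proof of Corollary \ref{cor-half}}
Put $\ell=\log x$ and $\varepsilon=3\ell/\sqrt x$. Take $T=\sqrt x/Y$, so that $\tau=\log T=\ell/2-\log Y$. Since $\kappa n_L\ge2$, Theorem \ref{main} gives
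\[
\frac{\pi\sqrt x}{\kappa}E_C(x)\le(1+\varepsilon)(\tau+5)\log d_L+\Big((1+\varepsilon)\big(\tfrac12\tau^2+9\big)+\frac{\pi Y}2\frac T{T-1}\Big)n_L.
\]
If $x\ge10^8$, choose $Y=5$. Then $\varepsilon(\tau+5)\le0.1$ and $\varepsilon(\frac12\tau^2+9)\le0.25$. The coefficients of $\log d_L$ and $n_L$ are at most $\ell/2+3.5$ and $\ell^2/8-0.8\ell+18.45\le\ell^2/8+3.72$. As $3.72<1.2\pi$, we may take $c=1.2$.

If $\ell\ge105$, choose $Y=150$. Both products involving $\varepsilon$ are now below $10^{-3}$. The two coefficients are at most $\ell/2$ and $\ell^2/8-2.5\ell+258\le\ell^2/8$, so we may take $c=0$. \qed

\subsection{Proof of Theorem \ref{classical}}
Put $R=12.2411$. The following is recorded in \cite[\S4.2]{DKN}, where it is deduced from \cite{Lee,DGLSW}. Apart from at most one real simple zero $\beta_0>\frac12$, every nontrivial zero of $\zeta_L$ satisfies
\begin{equation}\label{zfr}
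1-\beta>\frac1{20\,n_L\log(4\Delta_L)}\quad\text{if }|\gamma|\le2,\qquad
1-\beta>\frac1{R\,n_L\log(\Delta_L|\gamma|)}\quad\text{if }|\gamma|>2.
\end{equation}
Let $D=20\log(4^{n_L}d_L)$, define $\tau>0$ by $\tau(D+Rn_L\tau)=\log x$, and take $T=e^\tau$. By \eqref{mink}, $3(D+3Rn_L)\le413\log d_L$, so $\tau\ge3$ and $T\ge20$. Consequently
\begin{equation}\label{BT2}
B(T)\le B(T^2)\le\frac{11}{6\pi}\,\tau(\log d_L+n_L\tau)\le\frac{11\log x}{6\pi R}\le0.048\log x.
\end{equation}

We apply Proposition \ref{ineq} with Deuring's decomposition. Then $k=1$, and $J(y)$ is a sum over the nontrivial zeros of $\zeta_L$. Let $\rho\ne\beta_0$ and $u=\max(\tau,\log r)$. From \eqref{zfr} and $D\ge2$,
\[
(1-\beta^*)\log x\ge\tau\,\frac{D+Rn_L\tau}{D+Rn_Lu}\ge\frac{\tau^2}u\ge2\tau-u.
\]
Hence $x^{\beta^*-1}\le\max(1/T,\min(r/T^2,1))$. The ratio $W_{T^2}(\rho)/W_T(\rho)$ increases with $r$. It is always at least $1$, and it is at least $r/(2T)$ when $r\le T^2$. It follows that
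\[
x^{\beta^*-1}W_T(\rho)\le\frac2T\,W_{T^2}(\rho).
\]
Now use Lemma \ref{weight}, Proposition \ref{zerosum} with $T^2$ in place of $T$, and \eqref{BT2}. For $1\le y\le x$ they give
\[
\sum_{\rho\ne\beta_0}|\Phi_y(\rho)|\le1.06\cdot\frac{2x}T\cdot2B(T^2)\le0.21\,\frac{x\log x}T.
\]
The exceptional zero contributes
\[
\Phi_y(\beta_0)\le\frac T{T-1}\frac{x^{\beta_0}}{\beta_0}\le\frac{x^{\beta_0}}{\beta_0}+\frac{2x}{T-1}.
\]
Since $T\le x^{1/D}\le\sqrt x$, we also have $2.3B(T)\log x\le x/T$. As $\log x\ge413$, we conclude that
\[
E_C(x)\le\frac{x^{\beta_0-1}}{\beta_0}+\frac{0.21\log x+4.2}T\le\frac{x^{\beta_0-1}}{\beta_0}+\frac{\log x}4\,e^{-\tau}.
\]
Finally, $Rn_L\tau^2\le\log x$ and $\sqrt R<3.5$, so $\tau\ge(\log x)/(D+3.5\sqrt{n_L\log x})$. \qed

\begin{thebibliography}{99}

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint, arXiv:2612.21460.

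\bibitem{AH} \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, preprint, arXiv:2612.28560.

\bibitem{Be} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 579--632.

\bibitem{CLZ} P. J. Cho, R. J. Lemke Oliver and A. Zaman, \emph{The least prime with a given cycle type}, arXiv:2512.24963.

\bibitem{DGLSW} S. Das, S. Gaba, E. S. Lee, A. Savalia and P.-J. Wong, \emph{New zero-free regions for Dedekind zeta-functions at small and large ordinates}, arXiv:2506.19319.

\bibitem{DKN} S. Das, H. Kadiri and N. Ng, \emph{An effective version of Chebotarev's density theorem}, arXiv:2508.09480.

\bibitem{Fi} A. Fiori, \emph{Lower bounds for the least prime in Chebotarev}, Algebra Number Theory 13 (2019), 2199--2203.

\bibitem{FJ} D. Fiorilli and F. Jouve, \emph{Distribution of Frobenius elements in families of Galois extensions}, arXiv:2001.05428.

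\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{GM2} L. Greni\'e and G. Molteni, \emph{Explicit versions of the prime ideal theorem for Dedekind zeta functions under GRH, II}, Funct. Approx. Comment. Math. 57 (2017), 21--38.

\bibitem{GM} L. Greni\'e and G. Molteni, \emph{An explicit Chebotarev density theorem under GRH}, J. Number Theory 200 (2019), 441--485.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977, 409--464.

\bibitem{Lee} E. S. Lee, \emph{On an explicit zero-free region for the Dedekind zeta-function}, arXiv:2002.05456.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

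\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MMS} M. R. Murty, V. K. Murty and N. Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. 110 (1988), 253--281.

\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint, September 2026, github.com/openai/math.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. 6 (1962), 64--94.

\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{A unified and improved Chebotarev density theorem}, Algebra Number Theory 13 (2019), 1039--1068.

\bibitem{TZh} J. Thorner and Z. Zhang, \emph{A new bound on the relative error in the Chebotarev density theorem}, arXiv:2412.01802.

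\end{thebibliography}

\end{document}
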